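# Transport coefficients and the breakdown of Fourier's law in sheared inelastic Maxwell mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport near uniform shear flow is determined from the Boltzmann equation for an inelastic Maxwell mixture with any number of components and arbitrary concentrations. The fourth-degree moments of the sheared mixture are obtained in closed form. They yield the heat flux tensors, previously available only for a single gas. The diffusion and viscosity tensors follow from the same method. The expressions hold at any shear rate when the collision frequencies do not depend on the global temperature, and in the steady state otherwise. Under explicit stability conditions they are shown to give the exact long-time response to uniform gradients. For steady or heating flows, the thermal conductivity is proved to be finite if and only if the leading principal minors of an explicit matrix are positive. As an application, the tracer limit is shown to be singular: at any inelasticity, an arbitrarily small amount of sufficiently heavy impurities makes the conductivity infinite. The critical mass ratio is found in the quasielastic limit.

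## I. INTRODUCTION

In the uniform shear flow (USF) of a granular gas, viscous heating competes with collisional cooling. The resulting state is non-Newtonian, and its response to weak additional gradients is described by tensors that depend nonlinearly on the shear rate. These tensors can be defined through a Chapman–Enskog-like expansion around the USF [1]. For hard spheres they are known only approximately. Exact results are possible for inelastic Maxwell models (IMM), in which the collision rate does not depend on the relative velocity [2,3].

For a single gas of IMM the problem was solved by Garzó [4]. His heat flux coefficients involve the fourth-degree moments of the USF, which diverge beyond a critical shear rate [5], as they do for elastic collisions [6].

Less is known for mixtures, apart from their Navier–Stokes coefficients [7] and their rheology [8]. The closest work is that of Garzó and Trizac [9], who derived the equations obeyed by the seven transport tensors of a sheared binary mixture. They evaluated the diffusion tensors in the tracer limit. Their heat flux equations remained unsolved, because the fourth-degree moments of the mixture were not known. Later studies of transport have also been devoted to tracer diffusion [10,11]. Sánchez Romero and Garzó [12] computed the collisional moments through fourth degree at vanishing mass flux, but analyzed the USF only for a tracer and only through third degree. Even for sheared elastic Maxwell mixtures, the heat flux was obtained from a kinetic model [13].

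Here we solve the problem posed in Ref. [9] for $N$ components at arbitrary concentrations. There are three results.

1. All the tensors, including those of the heat flux, are given in closed form. They are shown to describe the exact long-time linear response under explicit stability conditions. Exactness requires two contributions that are absent from Ref. [9].
2. A necessary and sufficient condition is proved for the thermal conductivity to be finite in steady or heating flows.
3. This condition fails for sufficiently heavy impurities, however dilute. The heat flux in the tracer limit is then not that of the pure gas, in contrast to what is assumed in Ref. [9].

The closure of the moment hierarchy on which we rely is classical [14]. Our use of convexity in the degree of the moments adapts an idea from the theory of isotropic Maxwell models [15].

Section II introduces the model and gives the moments of the USF. The expansion around this state is set up in Sec. III and solved in Sec. IV. Section V deals with the existence of the thermal conductivity, and Sec. VI with heavy impurities. We conclude in Sec. VII. Technical steps are collected in two appendices.

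## II. MOMENTS OF A SHEARED INELASTIC MAXWELL MIXTURE

### A. Boltzmann equation and collisional moments

The distributions $f_r$ ($r=1,\dots,N$) obey $(\partial_t+\mathbf v\cdot\nabla)f_r=\sum_sJ_{rs}$ in $d\ge2$ dimensions, where

$$
\int d\mathbf v\,\phi\,J_{rs}=\frac{\omega_{rs}}{n_s}\int d\mathbf v_1d\mathbf v_2\,f_r(\mathbf v_1)f_s(\mathbf v_2)\,\big\langle\phi(\mathbf v_1')-\phi(\mathbf v_1)\big\rangle .\tag{1}
$$

Here $\mathbf v_1'=\mathbf v_1-b_{rs}(\hat{\boldsymbol\sigma}\cdot\mathbf g)\hat{\boldsymbol\sigma}$ and $\mathbf g=\mathbf v_1-\mathbf v_2$. The brackets denote the average over the unit vector $\hat{\boldsymbol\sigma}$. The parameter $b_{rs}=m_s(1+\alpha_{rs})/(m_r+m_s)$ lies in $(0,2)$, with $\alpha_{rs}=\alpha_{sr}\le 1$ the coefficients of restitution. We write $\rho_r=m_rn_r$, $x_r=n_r/n$, $T=\sum_rx_rT_r$ and $p=nT$.

The collision frequencies are $\omega_{rs}=n_sT^\beta\varpi_{rs}$, where $\varpi_{rs}=\varpi_{sr}>0$ is any smooth function of the ratios of the partial temperatures to $T$. The choice made in Ref. [9] is

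$$
\varpi_{rs}\propto\sigma_{rs}^{d-1}\left[(T_r/m_r+T_s/m_s)/T\right]^{1/2},\tag{2}
$$

with $\sigma_{rs}$ the mean diameter. Following that paper, we call $\beta=0$ model A and $\beta>0$ model B.

Let $\mathbf u$ be the flow velocity and $\mathbf c=\mathbf v-\mathbf u$. We collect the moments of degree $\ell$ in the polynomials

$$
M_{\ell,r}(\mathbf k)=n_r^{-1}\int d\mathbf v\,(\mathbf k\cdot\mathbf c)^\ell f_r ,\tag{3}
$$

and regard $M_\ell$ as an $N$-vector. In particular, $M_{1,r}=\mathbf k\cdot\mathbf w_r$ and $M_{2,r}\equiv X_r=\mathbf k\cdot\Theta_r\cdot\mathbf k$. We also set $\tau_r=\operatorname{tr}\Theta_r=dT_r/m_r$. The mass fluxes are $\rho_r\mathbf w_r$ and the pressure tensor is $\mathsf P=\sum_r\rho_r\Theta_r$. The heat flux follows from $\mathbf k\cdot\mathbf q=\frac1{12}\sum_r\rho_r\Delta M_{3,r}$, where $\Delta$ is the Laplacian in $\mathbf k$.

With $D_t=\partial_t+\mathbf u\cdot\nabla$ and $A_{ij}=\nabla_ju_i$, the Boltzmann equation gives

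$$
\begin{aligned}
D_tM_{\ell,r}={}&(\mathcal K_\ell M_\ell+B_\ell)_r-\mathbf k\cdot\mathsf A\cdot\partial_{\mathbf k}M_{\ell,r}+\frac{\ell}{\rho}M_{\ell-1,r}\,k_i\nabla_jP_{ij}\\
&-\frac{\nabla\cdot\partial_{\mathbf k}(n_rM_{\ell+1,r})}{(\ell+1)n_r}+M_{\ell,r}\frac{\nabla\cdot(n_r\mathbf w_r)}{n_r}.
\end{aligned}\tag{4}
$$

The collisional terms are evaluated in Appendix A. Their linear part is

$$
\mathcal K_\ell=\sum_{2m\le\ell}\mathsf K_{\ell m}\,k^{2m}\Delta^m ,\tag{5}
$$

with the $N\times N$ matrices

$$
(\mathsf K_{\ell m})_{rs}=\frac{\delta_{rs}\sum_{s'}I_{rs'}^{2m,\ell-2m}+I_{rs}^{\ell,0}}{4^m(m!)^2}-\delta_{m0}\delta_{rs}\sum_{s'}\omega_{rs'} .\tag{6}
$$

The coefficients are averages over a variable $0\le\epsilon\le b_{rs}/2<1$:

$$
I_{rs}^{m,m'}=\omega_{rs}\,\overline{\epsilon^m(1-\epsilon)^{m'}},\qquad \overline{\epsilon^m}=\frac{m!\,b_{rs}^m}{d(d+2)\cdots(d+2m-2)} .\tag{7}
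$$

Products of two odd moments will not contribute below. Without them, $B_1=B_2=0$ and

$$
\begin{aligned}
B_{3,r}=\sum_s\Big\{&3I_{rs}^{1,2}X_r\,\mathbf k\cdot\mathbf w_s+3I_{rs}^{2,1}X_s\,\mathbf k\cdot\mathbf w_r
+\tfrac32k^2I_{rs}^{2,1}\,\mathbf k\cdot(\tau_s\mathbf w_r-2\Theta_r\mathbf w_s)\\
&+\tfrac32k^2I_{rs}^{3,0}\,\mathbf k\cdot(\tau_r\mathbf w_s-2\Theta_s\mathbf w_r)\Big\},
\end{aligned}\tag{8}
$$

$$
\begin{aligned}
B_{4,r}=\sum_s\Big\{&6I_{rs}^{2,2}X_rX_s+3k^2\big[I_{rs}^{2,2}\tau_sX_r+I_{rs}^{4,0}\tau_rX_s-4I_{rs}^{3,1}\,\mathbf k\cdot\Theta_r\Theta_s\cdot\mathbf k\big]\\
&+\tfrac34I_{rs}^{4,0}k^4\big[\tau_r\tau_s+2\operatorname{tr}(\Theta_r\Theta_s)\big]\Big\}.
\end{aligned}\tag{9}
$$

### B. Uniform shear flow

We take $\mathbf u_0=-ay\,\hat{\mathbf x}$ with $a\ge0$. The $y$ axis is thus reversed with respect to Ref. [9], so that elements with an odd number of $y$ indices change sign. The odd moments vanish in the USF, and Eq. (4) reduces to

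$$
\dot X=\mathcal G_2X,\qquad\dot M_4=\mathcal G_4M_4+B_4,\qquad\mathcal G_\ell\equiv aS+\mathcal K_\ell,\quad S\equiv k_x\partial_{k_y}.\tag{10}
$$

We write $\mathcal R_\ell(\gamma)=(\gamma-\mathcal G_\ell)^{-1}$.

Our reference state is a positive definite solution $X\propto e^{ht}$ with constant collision frequencies, which requires $\beta h=0$. This covers model A at any shear rate and the steady state of model B. Since $S^3X=0$, the equation $hX=\mathcal G_2X$ gives

$$
X=\theta_0k^2+\theta_1k_xk_y+\theta_2k_x^2,\qquad\theta_0=2\mathsf R_2\mathsf K_{21}\tau,\quad\theta_1=2a\mathsf R_2\theta_0,\quad\theta_2=a\mathsf R_2\theta_1,\tag{11}
$$

where $\mathsf R_2=(h-\mathsf K_{20})^{-1}$. Taking the trace,

$$
\tau=2\left(d\,\mathsf R_2+2a^2\mathsf R_2^3\right)\mathsf K_{21}\tau .\tag{12}
$$

This is the $N$-component form of the rheological problem of Ref. [8]. We fix any reference state and express all the results in terms of it.

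According to Eqs. (9) and (11), $B_4$ is a combination of the eight polynomials

$$
(e_0,\dots,e_7)=(k^4,\ k^2k_xk_y,\ k^2k_x^2,\ k^2k_y^2,\ k_xk_y^3,\ k_x^2k_y^2,\ k_x^3k_y,\ k_x^4).\tag{13}
$$

Their span is invariant under $\mathcal G_4$ (Appendix A). The equation $(\gamma-\mathcal G_4)\sum_i\phi_ie_i=\sum_iB^{(i)}e_i$ is solved by the $N$-vectors $\phi_i$ satisfying

$$
\begin{aligned}
\mathsf H_0\phi_0&=B^{(0)}+[2\mathsf K_{41}+8(d+2)\mathsf K_{42}](\phi_2+\phi_3)+8\mathsf K_{42}(\phi_5+3\phi_7),\\
\mathsf H_2\phi_1&=B^{(1)}+4a\phi_0+2a\phi_3+6\mathsf K_{41}(\phi_4+\phi_6),\\
\mathsf H_2\phi_2&=B^{(2)}+a\phi_1+2\mathsf K_{41}(\phi_5+6\phi_7),\\
\mathsf H_2\phi_3&=B^{(3)}+2\mathsf K_{41}\phi_5,\\
\mathsf H_4\phi_4&=B^{(4)}+2a\phi_3,\\
\mathsf H_4\phi_5&=B^{(5)}+2a\phi_1+3a\phi_4,\\
\mathsf H_4\phi_6&=B^{(6)}+2a(\phi_2+\phi_5),\\
\mathsf H_4\phi_7&=B^{(7)}+a\phi_6 .
\end{aligned}\tag{14}
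$$

Here

$$
\mathsf H_4=\gamma-\mathsf K_{40},\quad\mathsf H_2=\mathsf H_4-2(d+4)\mathsf K_{41},\quad\mathsf H_0=\mathsf H_4-4(d+2)\mathsf K_{41}-8d(d+2)\mathsf K_{42}.
$$

We abbreviate Eq. (14) as $\mathsf Z(\gamma)\phi=B$, with $\mathsf Z$ an $8N\times8N$ matrix. The self-similar fourth-degree moments of the mixture are therefore

$$
M_4=\mathcal R_4(2h)B_4=\sum_i\left[\mathsf Z(2h)^{-1}B\right]_ie_i .\tag{15}
$$

For $N=1$ and $a=0$, Eq. (15) gives the known cumulant $6(1-\alpha)^2/[4d-7+3\alpha(2-\alpha)]$ [3]. For $N=1$ and $d=3$ in the steady state, substitution in Eq. (14) shows that $\mathsf Z(0)$ is singular at $\alpha\simeq0.046$, the threshold found in Refs. [3,5].

### C. Growth rates of the moments

Let $\Lambda_\ell$ be the largest real part of the eigenvalues of $\mathcal G_\ell$. For $\ell=1$ the operator is restricted to $\sum_r\rho_r\mathbf w_r=0$. The following properties are proved in Appendix B.

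* **(P1)** In the monomial basis, all off-diagonal elements of $\mathcal G_\ell$ are nonnegative.
* **(P2)** For $\ell=2,4$, $\Lambda_\ell$ is a simple eigenvalue, and all the others have smaller real parts. Its eigenvector $\Phi_\ell$ is positive definite and has nonnegative coefficients. Its left eigenvector is positive on every nonzero vector of nonnegative polynomials. Moreover, $\Lambda_2=h$.
* **(P3)** $\Lambda_1<0$ and $\Lambda_3<(h+\Lambda_4)/2$.
* **(P4)** $\Lambda_4<\gamma$ if and only if all leading principal minors of $\mathsf Z(\gamma)$ are positive.

## III. EXPANSION AROUND THE SHEAR FLOW

Consider a USF whose second-degree moments are those of the reference state and whose higher moments are initially finite (for instance, Gaussian). We linearize Eq. (4) around it. We take perturbations for which the densities, the flow velocity and the even moments are affine in $\mathbf r$, while the odd moments are uniform.

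This class is invariant. The odd moments have no divergence and drop out of the even equations, and the sources in the odd equations are uniform. The equations for $\ell\le4$ thus close without approximation. Since all higher gradients vanish, their normal solution is the first Chapman–Enskog order.

We use the fields $\psi_0=\ln T$ and $\psi_s=\ln n_s$, labeled by $\nu=0,\dots,N$. A dot now stands for $\partial_t+\mathbf u_0\cdot\nabla$. This derivative does not commute with the gradient:

$$
(\nabla_j\phi)^{\displaystyle\cdot}=\nabla_j\dot\phi+a\,\delta_{jy}\nabla_x\phi .\tag{16}
$$

### A. Even moments

Let $\mathsf A=\mathsf A_0+\delta\mathsf A$. The balance equations give $\delta\dot\psi_s=-\operatorname{tr}\delta\mathsf A$ and $\delta\dot{\mathsf A}=-\mathcal N\delta\mathsf A$, where $\mathcal N\delta\mathsf A=\mathsf A_0\,\delta\mathsf A+\delta\mathsf A\,\mathsf A_0$. The second-degree moments obey

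$$
\delta\dot X=\mathcal J\delta X+\sum_s\mathcal F_s\,\delta\psi_s-\mathbf k\cdot\delta\mathsf A\cdot\partial_{\mathbf k}X .\tag{17}
$$

The operator $\mathcal J$ and the vectors $\mathcal F_s$ are the derivatives of $\mathcal G_2X$ with respect to $X$ and $\ln n_s$. Both include the variation of the frequencies $\omega_{rs}$, in which $\mathcal G_2$ is linear. We also define $\mathcal T[Y]=(2d)^{-1}\sum_rx_rm_r\Delta Y_r$, so that $\mathcal T[X]=T$.

A description in terms of $T$ presupposes that the homogeneous problem is stable and that its slowest mode is a temperature mode. We state this as follows.

**(H)** $\mathcal J$ has a simple real eigenvalue $h+h_0$ with $h_0\le0$, and all its other eigenvalues have smaller real parts. The eigenvector $X_0$ can be normalized to $\mathcal T[X_0]=T$. In model A it is the scaling mode $X_0=X$, with $h_0=0$.

For model A with constant $\varpi_{rs}$ one has $\mathcal J=\mathcal G_2$, so (H) holds for all parameter values by (P2). The same identity holds at equilibrium for any $\varpi_{rs}$, because the collision term of each pair vanishes there. By continuity, (H) then holds for model A near equilibrium. In other cases (H) is a condition on one explicit matrix. It is used only in Secs. III and IV.

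Define $\Pi=1-X_0\mathcal T/T$ and $\mathcal Q=(h-\Pi\mathcal J)^{-1}\Pi$, with the inverse taken on the kernel of $\mathcal T$. The eigenvalues of $\Pi\mathcal J$ on this kernel are the remaining eigenvalues of $\mathcal J$, so $\mathcal Q$ exists. Set $\partial_0X=X_0$ and

$$
\partial_sX=\mathcal Q\mathcal F_s-x_s\left(\frac{T_s}{T}-1\right)X_0,\qquad h_s=\frac1T\,\mathcal T\big[\mathcal F_s-(h-\mathcal J)\partial_sX\big].\tag{18}
$$

These quantities satisfy $(h-\mathcal J)\partial_\nu X+h_\nu X_0=\mathcal F_\nu$, with $\mathcal F_0=0$. They are the derivatives with respect to $\psi_\nu$ of the zeroth-order moments and of the heating rate. On any function of the densities and of $X$, $\partial_\nu$ acts through the chain rule.

We now write $\delta X=\sum_\nu\partial_\nu X\,\delta\psi_\nu+X^{(1)}$. The second term in $\partial_sX$ ensures that $\mathcal T[X^{(1)}]=0$. Equation (17) splits into

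$$
\dot X^{(1)}=\Pi\big(\mathcal JX^{(1)}+\mathcal W\delta\mathsf A\big),\qquad
\delta\dot\psi_0=\sum_\nu h_\nu\delta\psi_\nu+\frac1T\mathcal T\big[\mathcal JX^{(1)}+\mathcal W\delta\mathsf A\big],\tag{19}
$$

where $\mathcal W\delta\mathsf A=-\mathbf k\cdot\delta\mathsf A\cdot\partial_{\mathbf k}X+(\operatorname{tr}\delta\mathsf A)\sum_s\partial_sX$. In the normal solution $X^{(1)}$ is uniform, so the gradient of the last term in Eq. (19) vanishes.

Next we insert $\nabla M_4=\sum_\nu\partial_\nu M_4\nabla\psi_\nu$, with $\partial_\nu M_4\propto e^{2ht}$, in the gradient of the fourth-degree equation. This gives

$$
\partial_\nu M_4=\mathcal R_4(2h+\delta_{\nu0}h_0)\Big[(\partial_\nu\mathcal G_4)M_4+\partial_\nu B_4-(1-\delta_{\nu0})h_\nu\,\partial_0M_4\Big].\tag{20}
$$

The forms of type (11) make up an invariant subspace of $\mathcal J$ that contains the $\mathcal F_s$. It also contains $X_0$, because the eigenvalues on the quotient are those of $\mathsf K_{20}$ and are never simple. Hence the sources in Eq. (20) lie in the span (13), and $\mathcal R_4$ is given by Eq. (14).

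### B. Odd moments

For $\ell=1,3$ we set $M_\ell=\sum_{\nu,j}Y_\ell^{\nu j}\nabla_j\psi_\nu$, with $Y_\ell^{\nu j}\propto e^{\gamma_\ell t}$, $\gamma_1=h$ and $\gamma_3=2h$. According to Eq. (4), the gradient $\nabla_j\psi_\nu$ produces the source

$$
\Sigma_{\ell,r}^{\nu j}=\frac{\ell}{\rho}M_{\ell-1,r}\,k_i\,\partial_\nu P_{ij}-\frac{\partial_{k_j}\partial_\nu(n_rM_{\ell+1,r})}{(\ell+1)n_r}+\delta_{\ell3}\,B_{3,r}\big[Y_1^{\nu j}\big].\tag{21}
$$

Using Eqs. (16) and (19) and matching independent gradients, we get

$$
Y_\ell^{\nu j}=\mathcal R_\ell(\gamma_\ell+\delta_{\nu0}h_0)\Big[\Sigma_\ell^{\nu j}-(1-\delta_{\nu0})h_\nu Y_\ell^{0j}-a\,\delta_{jx}Y_\ell^{\nu y}\Big].\tag{22}
$$

This formula is explicit when $\nu=0$ is evaluated before $\nu=s$, and $j=y$ before $j=x$.

## IV. TRANSPORT COEFFICIENTS

### A. Mass flux

The source $\Sigma_1$ satisfies $\sum_r\rho_r\Sigma_{1,r}=0$. On this subspace, since $S^2M_1=0$,

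$$
\mathcal R_1(\gamma)=(\gamma-\mathsf K_{10})^{-1}+a(\gamma-\mathsf K_{10})^{-2}S .\tag{23}
$$

Equations (21)–(23) give all the diffusion tensors.

The last term of Eq. (22) describes the rotation of the gradients by the flow, an effect familiar from diffusion under shear [16]. It is of first order in the gradients, but it does not appear in Ref. [9], where $\mathbf u_0\cdot\nabla$ is assigned to the next order. It affects only the response to gradients along $x$. Deleting it gives the mass and heat flux tensors in the ordering of that paper.

### B. Pressure tensor

We look for a solution $X^{(1)}=\mathcal E\,\delta\mathsf A$ of Eq. (19) with $\mathcal E\propto e^{ht}$. This requires $\mathcal E=\mathcal Q(\mathcal W+\mathcal E\mathcal N)$. Because $\mathsf A_0^2=0$, we have $\mathcal N^3=0$, and the iteration terminates:

$$
X^{(1)}=\big(\mathcal Q\mathcal W+\mathcal Q^2\mathcal W\mathcal N+\mathcal Q^3\mathcal W\mathcal N^2\big)\delta\mathsf A .\tag{24}
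$$

The viscosity tensor is read from $\mathbf k\cdot\mathsf P^{(1)}\cdot\mathbf k=\sum_r\rho_rX_r^{(1)}$.

Equation (24) includes first-order corrections to the partial temperatures, and hence to the cooling rate $\zeta$. The correction $\zeta^{(1)}$ is set to zero in Ref. [9], but it does not vanish for a sheared mixture in general. For example, a change $\delta a$ of the shear rate in model A gives $X^{(1)}=\delta a\,\mathcal QSX=\delta a\,\partial_aX$ at fixed $T$. Thus $\zeta^{(1)}=\delta a\,\partial_a\zeta$, and $\zeta$ depends on $a$ through the temperature ratios.

### C. Heat flux

It remains to evaluate $Y=\mathcal R_3(\gamma)\Sigma$ for $\gamma>\Lambda_3$. The matrix $\mathsf R=(\gamma-\mathsf K_{30})^{-1}$ exists by (P1). Since $S^4=0$ on cubic polynomials,

$$
Y=\mathcal U\big(\Sigma+\mathsf K_{31}k^2\Delta Y\big),\qquad\mathcal U=\sum_{m=0}^3a^m\mathsf R^{m+1}S^m .
$$

Write $\Delta Y=\sum_il_ik_i$ and $\Delta\mathcal U\Sigma=\sum_il_i^0k_i$. Applying $\Delta$ to the last equation (see Appendix A) gives

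$$
\begin{aligned}
l_z&=\Big\{1-\big[2(d+2)\mathsf R+4a^2\mathsf R^3\big]\mathsf K_{31}\Big\}^{-1}l_z^0,\\[1mm]
\begin{pmatrix}l_x\\ l_y\end{pmatrix}&=
\begin{pmatrix}\mathsf V&-\big[2(d+4)a\mathsf R^2+36a^3\mathsf R^4\big]\mathsf K_{31}\\ -4a\mathsf R^2\mathsf K_{31}&\mathsf V\end{pmatrix}^{-1}
\begin{pmatrix}l_x^0\\ l_y^0\end{pmatrix}.
\end{aligned}\tag{25}
$$

Here $\mathsf V=1-[2(d+2)\mathsf R+12a^2\mathsf R^3]\mathsf K_{31}$, and $z$ is any direction normal to the $xy$ plane. The inverses exist, since a null vector would make $\gamma$ an eigenvalue of $\mathcal G_3$. The heat flux is

$$
q_i=\sum_{\nu,j}Q^\nu_{ij}\nabla_j\psi_\nu,\qquad Q_{ij}^\nu=\frac1{12}\sum_r\rho_r\,l_{i,r}\big[Y_3^{\nu j}\big].\tag{26}
$$

For $N=2$, the Dufour, pressure energy and thermal conductivity tensors of Ref. [9] are

$$
T^2D''_{ij}=\frac{Q_{ij}^2}{x_2}-\frac{Q_{ij}^1}{x_1},\qquad pL_{ij}=-Q_{ij}^1-Q_{ij}^2,\qquad T\lambda_{ij}=Q_{ij}^1+Q_{ij}^2-Q_{ij}^0 .\tag{27}
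$$

The same combinations of the coefficients of $\rho_1\mathbf w_1$ give $(m_1m_2n/\rho)D_{ij}$, $\rho D_{p,ij}$ and $\rho D_{T,ij}$.

### D. Range of validity

**Result 1.** *Assume (H) and*

$$
\Lambda_1<h+h_0,\qquad\Lambda_3<2h+h_0,\qquad\Lambda_4<2h+h_0 .\tag{28}
$$

*Then Eqs. (15) and (18)–(26) give the unique normal solution. There is $\delta>0$ such that, for every perturbation of the class of Sec. III, the exact mass and momentum fluxes differ from it by $O(e^{(h+h_0-\delta)t})$, and the exact heat flux by $O(e^{(2h+h_0-\delta)t})$.*

Existence and uniqueness hold because every resolvent is evaluated to the right of the spectrum.

To prove the estimates, subtract the normal expressions from an exact solution. By Eq. (19) and (H), the difference in $X^{(1)}$, and its gradient, are $O(e^{(h+h_0-\delta)t})$. The gradients $\nabla\psi_\nu$ therefore satisfy the equations used in Sec. III up to $O(e^{(h_0-\delta)t})$, and they grow at most polynomially. The unperturbed $M_4(t)$ differs from Eq. (15) by $O(e^{\Lambda_4t})$.

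The differences in $\nabla M_4$, $M_1$ and $M_3$, taken in this order, then obey linear equations whose forcing terms satisfy the stated bounds (that of the heat flux for $\nabla M_4$). Their generators are $\mathcal G_4$, $\mathcal G_1$ and $\mathcal G_3$, apart from the nilpotent rotation (16). Variation of constants and Eq. (28) complete the proof, with polynomial factors absorbed by reducing $\delta$.

For model A with $h\ge0$, property (P3) reduces the three conditions (28) to the single condition $\Lambda_4<2h$.

## V. EXISTENCE OF THE THERMAL CONDUCTIVITY

We now show that $\Lambda_4=2h$ is the exact threshold for Fourier's law. Hypothesis (H) is not needed here.

The homogeneous Boltzmann equation is invariant under $\mathbf c\to\theta^{1/2}\mathbf c$, $n_r\to\theta^{-\beta}n_r$, since this leaves every $\omega_{rs}$ unchanged. For $j\ne x$, the last term of Eq. (16) is absent. Consequently,

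$$
\nabla_j\ln T=\xi,\qquad\nabla_j\ln n_r=-\beta\xi,\qquad\nabla_jX=\xi X,\qquad\nabla_jM_4=2\xi M_4(t),\tag{29}
$$

with constant $\xi$, solves the even equations exactly. It represents a temperature gradient at fixed composition and fixed reduced shear rate. The odd moments obey

$$
\begin{aligned}
\dot M_1&=\mathcal G_1M_1+(1-\beta)\xi\left(\rho^{-1}k_iP_{ij}-\tfrac12\partial_{k_j}X\right),\\
\dot M_3&=\mathcal G_3M_3+B_3+3(1-\beta)\xi\,\rho^{-1}k_iP_{ij}X-\tfrac14(2-\beta)\xi\,\partial_{k_j}M_4(t).
\end{aligned}\tag{30}
$$

We define the scaled conductivity $\kappa_j(t)=-q_j(t)/(T\nabla_jT)$. Whenever Result 1 applies to a binary mixture, it tends to $[\lambda_{jj}+(1-\beta)nL_{jj}]/T$.

**Result 2.** *Let $h\ge0$, which includes every steady state. Let $\beta<2$ and $j\neq x$. Then $\kappa_j(t)$ has a finite limit if and only if all leading principal minors of $\mathsf Z(2h)$ are positive, that is, if and only if $\Lambda_4<2h$. Otherwise, for some $C>0$,*

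$$
\kappa_j(t)\sim Ct\quad(\Lambda_4=2h),\qquad\kappa_j(t)\sim Ce^{(\Lambda_4-2h)t}\quad(\Lambda_4>2h).\tag{31}
$$

To prove this, note first that $\Lambda_1<0\le h$. Hence $M_1/T$ converges in all cases, and so does $B_3/T^2$.

Suppose that $\Lambda_4<2h$. Then $M_4/T^2$ converges to the value given by Eq. (15). By (P3), $\Lambda_3<3h/2\le2h$, so $M_3/T^2$ converges as well. The limit is independent of the initial data. It is obtained by applying $\mathcal R_1(h)$ and $\mathcal R_3(2h)$ to the sources in Eq. (30).

Suppose instead that $\Lambda_4\ge2h$. Both $M_4(0)$ and $B_4$ are positive definite [see Eq. (A3)]. Projecting Eq. (10) on the left eigenvector of (P2) gives

$$
M_4(t)=\Xi(t)\,[C'\Phi_4+o(1)],\qquad C'>0,
$$

where $\Xi=e^{\Lambda_4t}$ if $\Lambda_4>2h$, and $\Xi=te^{2ht}$ if $\Lambda_4=2h$. This term dominates the source of $M_3$. Property (P3) gives $\Lambda_3<\Lambda_4$, and therefore

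$$
\frac{M_3(t)}{\Xi(t)}\to-\tfrac14(2-\beta)\,\xi\,C'\,Y,\qquad Y=\mathcal R_3(\Lambda_4)\,\partial_{k_j}\Phi_4 .
$$

We must still exclude a cancellation in the heat flux. By (P1), $Y=\int_0^\infty dt\,e^{(\mathcal G_3-\Lambda_4)t}\partial_{k_j}\Phi_4$ has nonnegative coefficients. Its coefficient of $k_j^3$ is positive, because that of $\partial_{k_j}\Phi_4$ equals $4\Phi_4(\hat{\mathbf e}_j)>0$. Thus $\sum_r\rho_r\partial_{k_j}\Delta Y_r>0$, which proves Eq. (31). The equivalence with the condition on the minors is (P4).

Every mixture has a finite conductivity near equilibrium. Let $\mathbf k_-=b_{rs}(\mathbf k\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma}$ and $\mathbf k_+=\mathbf k-\mathbf k_-$. Equation (A3) and $\mathcal G_2X=hX$ give

$$
\big[(2h-\mathcal G_4)X^2\big]_r=\sum_s\omega_{rs}\Big\langle2X_r(\mathbf k_+)X_s(\mathbf k_-)-\big[X_r(\mathbf k_+)+X_s(\mathbf k_-)-X_r(\mathbf k)\big]^2\Big\rangle .\tag{32}
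$$

At equilibrium, $X_r=Tk^2/m_r$ and the squared term vanishes. The right-hand side is then positive, and (P2) implies $\Lambda_4<2h$. The inequality persists for weak shear and weak dissipation by continuity.

## VI. AN APPLICATION: HEAVY IMPURITIES

Consider the steady state ($h=0$) of a binary mixture with the frequencies (2), with $\alpha_{22}<1$ and $\beta<2$. We first set $x_1=0$. Equations (11) and (12) give, for the excess gas,

$$
\frac{a^2}{\omega_{22}^2}=\frac{(d+1-\alpha_{22})^2(1-\alpha_{22}^2)}{2d^2(d+2)},\qquad
\theta_0=\frac{\tau_2}{d+2\chi_2^2},\qquad\theta_1=2\chi_2\theta_0,\tag{33}
$$

where $\chi_2^2=(d+2)(1-\alpha_{22})/[2(1+\alpha_{22})]$.

For the tracer we write $b=b_{12}$ and introduce

$$
\Gamma=\overline{2\epsilon-\epsilon^2}=\frac{2b(d+2-b)}{d(d+2)},\qquad\vartheta=\frac{\overline{\epsilon^2}}{\Gamma}=\frac{b}{d+2-b},\qquad\chi_1=\frac{a}{\omega_{12}\Gamma}.
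$$

Let $v=\tau_2/(\tau_1+\tau_2)$ and $\varsigma=(\sigma_{12}/\sigma_2)^{d-1}$. Equation (2) gives $\omega_{12}=\varsigma\,\omega_{22}/\sqrt{2v}$, so that

$$
E\equiv\vartheta\chi_1^2=Gv,\qquad G=\frac{2\vartheta a^2}{\varsigma^2\Gamma^2\omega_{22}^2}.\tag{34}
$$

The tracer row of $\mathcal G_2X=0$ is solved by $X_1=\vartheta\sum_{m=0}^2(\chi_1S)^m[X_2+\frac12(\tau_1+\tau_2)k^2]$. Its trace is

$$
F(v)\equiv(1+G+\vartheta)v+\frac{d\vartheta}{2}+2v\,\frac{Gv+\chi_2\sqrt{\vartheta Gv}}{d+2\chi_2^2}=1 .\tag{35}
$$

Since $F'>0$ and $F(0)<1<F(1)$, there is a unique root, and it is simple. The root $a/\omega_{22}$ of the gas equation is also simple. By the implicit function theorem, this solution extends to a continuous family of steady states with small $x_1>0$.

Along this family $\omega_{11}$ and $\omega_{21}$ are $O(x_1)$, and $\mathcal G_4$ tends to a block triangular matrix. Hence

$$
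\lim_{x_1\to0}\Lambda_4=\max\big(\Lambda_4^{\rm gas},\Lambda_4^{\rm tr}\big).\tag{36}
$$

The tracer rate $\Lambda_4^{\rm tr}$ is not multiplied by $x_1$.

By (P1), discarding nonnegative terms can only lower $\Lambda_4^{\rm tr}$. We keep the five monomials $k_x^mk_y^{4-m}$ and the operator

$$
-\omega_{12}\,\overline{1-(1-\epsilon)^4}+aS+K\,k_y^2\partial_{k_x}^2,\qquad K=\tfrac14I_{12}^{2,2}.
$$

The last two terms send $m\to m+1$ with weight $a(4-m)$, and $m\to m-2$ with weight $Km(m-1)$. The only simple cycles are three triangles through $m=2$, with weights $24a^2K$, $36a^2K$ and $24a^2K$. The characteristic polynomial of these two terms is therefore $\gamma^2(\gamma^3-84a^2K)$. The same type of moment problem arises for an oscillator with random frequency [17].

Using $\overline{1-(1-\epsilon)^4}\le2\Gamma$ and $I_{12}^{2,2}\ge(1-b/2)^2\omega_{12}\vartheta\Gamma$, we obtain

$$
\Lambda_4^{\rm tr}\ge\omega_{12}\Gamma\Big\{\big[21(1-b/2)^2E\big]^{1/3}-2\Big\}.\tag{37}
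$$

Thus $\Lambda_4^{\rm tr}>0$ whenever $E>E_*\equiv8/[21(1-b/2)^2]$, which is equivalent to $F(E_*/G)<1$.

Now let $m_1/m_2\to\infty$ at fixed diameters and coefficients of restitution. Then $b\to0$, $\vartheta\to0$ and $G\to\infty$. Equation (35) gives $v\to0$ and $E\to1$, while $E_*\to8/21$. Combining this with Eq. (36) and Result 2, we arrive at the following statement.

**Result 3.** *For any $\alpha_{22}<1$, any $\alpha_{11}$ and $\alpha_{12}$, and any diameters, $F(E_*/G)<1$ holds when $m_1/m_2$ is large enough. Whenever it holds, the conductivity of the above steady states is infinite for all sufficiently small $x_1>0$.*

As an example, take $d=3$, equal diameters, $\alpha_{22}=\alpha_{12}=0.8$ and $m_1/m_2=50$. Then $\vartheta\simeq0.0071$, $G\simeq1.067$, $E_*\simeq0.395$ and $F(E_*/G)\simeq0.87$. The pure gas has finite fourth-degree moments at this inelasticity [5], and hence a finite conductivity. The limits $x_1\to0$ and $t\to\infty$ do not commute.

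The bound (37) is asymptotically exact. Let $b\to0$ with $E$ tending to a positive value, and rescale $k_x\to k_x/\chi_1$. Since $\chi_1^2=E/\vartheta=O(1/b)$, the tracer block divided by $\omega_{12}\Gamma$ tends to

$$
S-2+\tfrac14E\,(k^2-k_x^2)\,\partial_{k_x}^2 .
$$

This operator never lowers the degree in the variables normal to the $xy$ plane. Its diagonal blocks act on polynomials in $(k_x,k_y)$ of degree $4,3,2,1,0$. Counting cycles as before, their largest eigenvalues exceed $-2$ by $(21E)^{1/3}$, $(6E)^{1/3}$, $E^{1/3}$, $0$ and $0$. The threshold is therefore exactly $E=8/21$ in this limit.

Finally, let $\alpha_{22}\to1$ and $b\to0$ at fixed $G$. Then $\Lambda_4^{\rm gas}<0$ by Eq. (32), and

$$
G\simeq\frac{d^2(1-\alpha_{22})}{2(d+2)^2\varsigma^2b}.
$$

Equation (35) becomes $v+E+2vE/d=1$, so that $E$ increases with $G$. It reaches $8/21$ at $G=8(21d+16)/(273d)$. Since $b\simeq(1+\alpha_{12})m_2/m_1$, the critical mass ratio is

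$$
\left(\frac{m_1}{m_2}\right)_c\simeq\frac{16(d+2)^2(21d+16)}{273\,d^3}\left(\frac{\sigma_{12}}{\sigma_2}\right)^{2(d-1)}\frac{1+\alpha_{12}}{1-\alpha_{22}} .\tag{38}
$$

In this limit the conductivity at small $x_1$ is finite below the ratio (38) and infinite above it. For $d=3$, equal diameters and a common coefficient of restitution, Eq. (38) gives $8.57/(1-\alpha)$.

## VII. CONCLUSIONS

We have obtained the mass, momentum and heat transport tensors of a sheared inelastic Maxwell mixture for any number of components and any composition. Once the rheological equation (12) and the eigenvector in (H) are known, only explicit matrix inversions are required. The heat flux, left open in Ref. [9], is given by Eqs. (14), (20)–(22), (25) and (26).

The positivity of the moment hierarchy also settles when these expressions have a meaning. In steady or heating flows, the conductivity is finite exactly when the minors of $\mathsf Z(2h)$ are positive. A small amount of heavy grains violates this condition at any inelasticity, even when the host gas satisfies it.

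Some questions remain open. We have not treated model B away from its steady state. Hypothesis (H), needed for Result 1 but not for Results 2 and 3, has been proved only in the cases listed in Sec. III A. We have also not determined which law replaces Fourier's beyond the threshold. Finally, the divergence originates in the velocity-independent collision rate, and we do not expect it for hard spheres. Equation (38) thus marks a limit on the use of IMM to model heat transport in sheared granular mixtures.

## APPENDIX A: COLLISIONAL MOMENTS

Let $\boldsymbol\sigma_\parallel$ be the projection of $\hat{\boldsymbol\sigma}$ on a plane containing $\mathbf k$ and $\mathbf g$. Its direction is uniform and independent of its length, and $\langle\sigma_\parallel^{2m}\rangle=2^mm!/[d(d+2)\cdots(d+2m-2)]$. Moreover,

$$
(\hat{\boldsymbol\sigma}\cdot\mathbf k)(\hat{\boldsymbol\sigma}\cdot\mathbf g)=\tfrac12\sigma_\parallel^2\,(\mathbf k\cdot\mathbf g+kg\cos\varphi),
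$$

with $\varphi$ uniformly distributed. The variable $\epsilon=b_{rs}\sigma_\parallel^2/2$ has the moments (7), and

$$
\mathbf k\cdot\mathbf c_1'=(1-\epsilon)\,\mathbf k\cdot\mathbf c_1+\epsilon\,\mathbf k\cdot\mathbf c_2-\epsilon kg\cos\varphi .\tag{A1}
$$

Averaging over $\varphi$ gives, for every degree,

$$
\big\langle(\mathbf k\cdot\mathbf c_1')^\ell\big\rangle=\sum_{2m\le\ell}\frac{\ell!\;(kg)^{2m}}{4^m(m!)^2(\ell-2m)!}\;\overline{\epsilon^{2m}\big[(1-\epsilon)\,\mathbf k\cdot\mathbf c_1+\epsilon\,\mathbf k\cdot\mathbf c_2\big]^{\ell-2m}} .\tag{A2}
$$

The terms containing only $\mathbf c_1$ or only $\mathbf c_2$ give Eqs. (5) and (6), because $\Delta^m(\mathbf k\cdot\mathbf c)^\ell=\ell!\,c^{2m}(\mathbf k\cdot\mathbf c)^{\ell-2m}/(\ell-2m)!$. The mixed terms, with $g^2=c_1^2-2\mathbf c_1\cdot\mathbf c_2+c_2^2$, give Eqs. (8) and (9).

Alternatively, $\mathbf k\cdot\mathbf c_1'=\mathbf k_+\cdot\mathbf c_1+\mathbf k_-\cdot\mathbf c_2$. This yields

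$$
\begin{aligned}
(\mathcal K_\ell M)_r(\mathbf k)&=\sum_s\omega_{rs}\big\langle M_r(\mathbf k_+)+M_s(\mathbf k_-)-M_r(\mathbf k)\big\rangle,\\
B_{4,r}&=6\sum_s\omega_{rs}\big\langle X_r(\mathbf k_+)X_s(\mathbf k_-)\big\rangle .
\end{aligned}\tag{A3}
$$

Equation (14) follows from the action of the three operators on the polynomials (13):

| | $S$ | $k^2\Delta$ | $\Delta^2$ |
|---|---|---|---|
| $e_0$ | $4e_1$ | $4(d+2)e_0$ | $8d(d+2)$ |
| $e_1$ | $e_2+2e_5$ | $2(d+4)e_1$ | $0$ |
| $e_2$ | $2e_6$ | $2(d+4)e_2+2e_0$ | $8(d+2)$ |
| $e_3$ | $2e_1+2e_4$ | $2(d+4)e_3+2e_0$ | $8(d+2)$ |
| $e_4$ | $3e_5$ | $6e_1$ | $0$ |
| $e_5$ | $2e_6$ | $2e_2+2e_3$ | $8$ |
| $e_6$ | $e_7$ | $6e_1$ | $0$ |
| $e_7$ | $0$ | $12e_2$ | $24$ |

For $d=2$ the $e_i$ are linearly dependent. This is harmless, since any solution of Eq. (14) gives a solution of the polynomial equation.

Equation (25) follows from $\Delta(k^2k_i)=2(d+2)k_i$ and from the values of $\Delta S^m(k^2k_i)$ for $m=1,2,3$:

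* for $i=x$: $4k_y,\ 12k_x,\ 0$;
* for $i=y$: $2(d+4)k_x,\ 12k_y,\ 36k_x$;
* for $i=z$: $0,\ 4k_z,\ 0$.

## APPENDIX B: PROOF OF PROPERTIES (P1)–(P4)

We use three standard facts [18].

(i) Suppose that a matrix maps every nonzero element of a proper cone into its interior. Then its spectral radius is a simple eigenvalue, larger in modulus than all the others. Its eigenvector is interior and is the only one in the cone. Its left eigenvector is positive on the nonzero elements of the cone.

(ii) A matrix with nonnegative off-diagonal elements generates a nonnegative semigroup. The largest real part of its spectrum is an eigenvalue with a nonnegative eigenvector. This eigenvalue cannot increase when elements are lowered or a principal submatrix is taken.

(iii) A matrix with nonpositive off-diagonal elements has its spectrum in the open right half-plane if and only if all its leading principal minors are positive.

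*Property (P1).* The operators $S$, $\Delta$ and multiplication by $k^2$ have nonnegative elements in the monomial basis. All the coefficients (7) are nonnegative, so the only negative terms in Eq. (6) are diagonal.

*Property (P2).* In Eq. (A3), the gain terms preserve pointwise nonnegativity. So does the flow generated by $aS$ and the loss term. For even $\ell$,

$$
\langle M_s(\mathbf k_-)\rangle=b_{rs}^\ell\big\langle(\mathbf k\cdot\hat{\boldsymbol\sigma})^\ell M_s(\hat{\boldsymbol\sigma})\big\rangle
$$

is positive for all $\mathbf k\ne0$ whenever $M_s$ is nonnegative and not identically zero. By Duhamel's formula, fact (i) applies to $e^{t\mathcal G_\ell}$, $t>0$, on the cone of vectors of nonnegative polynomials.

Let $\mathbf 1=(1,\dots,1)$. The eigenvector $\Phi_\ell$ is a positive multiple of $\lim_{t\to\infty}e^{(\mathcal G_\ell-\Lambda_\ell)t}k^\ell\mathbf 1$, so its coefficients are nonnegative by (P1). Since $X$ is a positive definite eigenvector, $\Lambda_2=h$.

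The coefficient of $k_y^2$ in $\mathcal G_2X=hX$ reads $(h-\mathsf K_{20})\Theta_{yy}=2\mathsf K_{21}\tau>0$. Together with fact (ii), this shows that the matrix $\mathsf R_2$ in Eq. (11) exists.

*Property (P3).* The products $\rho_rI_{rs}^{1,0}$ are positive and symmetric in $r$ and $s$. Thus $\mathsf K_{10}$ is self-adjoint with the weights $\rho_r$, and negative definite on $\sum_r\rho_r\mathbf w_r=0$. The operator $S$ is nilpotent and commutes with it. Hence $\Lambda_1<0$.

For the second claim, extend $\mathcal G_3$ by means of Eq. (A3) to positively homogeneous functions of degree three, where it still generates a positive semigroup. Let $W_r=(\Phi_{2,r}\Phi_{4,r})^{1/2}$. Fix $r$ and $\mathbf k\neq0$, and put $\varrho=[\Phi_{4,r}(\mathbf k)/\Phi_{2,r}(\mathbf k)]^{1/2}$. Then

$$
W_s(\mathbf k')\le\tfrac12\left[\varrho\,\Phi_{2,s}(\mathbf k')+\varrho^{-1}\Phi_{4,s}(\mathbf k')\right]\tag{B1}
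$$

for all $s$ and $\mathbf k'$. The two sides and their gradients coincide at $(s,\mathbf k')=(r,\mathbf k)$. The inequality is strict for small nonzero $\mathbf k'$, and $\mathbf k_-$ takes such values with positive probability. Therefore

$$
(\mathcal G_3W)_r(\mathbf k)<\tfrac12(h+\Lambda_4)\,W_r(\mathbf k).
$$

By compactness of the unit sphere, $\mathcal G_3W\le\gamma W$ for some $\gamma<(h+\Lambda_4)/2$. Positivity then gives $e^{t\mathcal G_3}W\le e^{\gamma t}W$. Every vector of cubic polynomials is bounded in modulus by a multiple of $W$, so $\Lambda_3\le\gamma$.

*Property (P4).* Write $\mathsf Z(\gamma)=\gamma-\hat{\mathsf G}$. By Eq. (14), $\hat{\mathsf G}$ has nonnegative off-diagonal elements. Let $\hat\Lambda$ be its leading eigenvalue, with nonnegative eigenvector $\phi$. The polynomial vector $\sum_i\phi_ie_i$ is nonzero, and it is an eigenvector of $\mathcal G_4$. Thus $\hat\Lambda\le\Lambda_4$.

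Conversely, the span of the $e_i$ is invariant and contains $k^4\mathbf 1$, so it contains $\Phi_4$. Hence $\Lambda_4$ is an eigenvalue of $\hat{\mathsf G}$, and $\hat\Lambda=\Lambda_4$. Fact (iii) completes the proof.
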